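# Exceptional Spectral Phases of Second and Higher Order in Dissipative Collective Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Liouvillian of a collective spin in a polarized bath was found numerically to have a spectral region filled with second-order exceptional points. We prove this for every partial polarization, including the coherence sectors. A hidden symmetry pairs the modes, and the splitting of a pair and the angle between its eigenvectors vanish with the same explicit exponent. We then show that exceptional spectral phases exist at arbitrarily high order. For $d$-level atoms in a strongly polarized bath, most population modes merge in groups of $d!$. Each group is exponentially close to an exceptional point whose largest Jordan block has size $d(d-1)/2+1$.

***Introduction.—*** A quantum system weakly coupled to a memoryless environment evolves according to

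$$
\partial_t\rho=\mathcal L\rho=-i[H,\rho]+\sum_i\Big(L_i\rho L_i^\dagger-\tfrac12\{L_i^\dagger L_i,\rho\}\Big).\tag{1}
$$

Eigenvalues and eigenvectors of $\mathcal L$ can merge at exceptional points (EPs). Powers of time then accompany the exponential decays.

Rubio-García *et al.* [1] proposed that EPs can fill a whole spectral region in the thermodynamic limit, and called it an exceptional spectral phase (ESP). Their collective spin model had been solved by Ribeiro and Prosen [2], who found a line where the density of eigenvalues diverges. Reference [1] derives the coalescence for a fully polarized bath. At partial polarization it relies on finite-size scaling. Later work has treated line shapes [3] and exact population dynamics [4]. Reference [3] takes the coalescence from the numerics of [1] and names higher-order EPs as an open direction. Such EPs are known in other settings, for example quadratic fermions [5]. We know of no proof of the ESP at partial polarization, and of no higher-order ESP in a collective model.

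In this Letter we supply both. Result 1 establishes the ESP of the spin, with its exact boundary and rate of coalescence. Result 2 establishes ESPs of unbounded order in the multilevel model of Ref. [6].

***Model and spectral properties.—*** The spin has magnitude $j$, Hamiltonian $H=-hJ_z$, and jump operators

$$
L_0=\sqrt{\Gamma_0/j}\,J_z,\qquad L_\pm=\sqrt{\Gamma\gamma_\pm/j}\,J_\pm,\qquad \gamma_\pm=\frac{1\mp p}{2}.
$$

The operators $|m+M\rangle\langle m|$ span an invariant sector for each $M$. By a spin flip and Hermitian conjugation we may take $0<p<1$ and $M\ge0$. Set

$$
N=2j,\qquad \ell=N-M,\qquad \alpha=\gamma_+/\gamma_-,\qquad q=\sqrt{1-p^2},
$$

and label the basis by $n=m+j=0,\dots,\ell$. Then $\mathcal L=ihM-\Gamma_0M^2/N-(\Gamma/j)T$, where

$$
(T\rho)_n=D_n\rho_n-\gamma_+g_{n-1}\rho_{n-1}-\gamma_-g_n\rho_{n+1}.\tag{2}
$$

With $w_n=(n+1)(N-n)$, the coefficients are

$$
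g_n=\sqrt{w_nw_{n+M}},\qquad W_n=\tfrac12(w_n+w_{n+M}),\qquad D_n=\gamma_+W_n+\gamma_-W_{n-1}.
$$

Let $z=\mathrm{diag}(n-\ell/2)$. The matrix $\widetilde T=\alpha^{-z/2}T\alpha^{z/2}$ is symmetric, with off-diagonal entries $-qg_n/2$. Its eigenvalues $E_0<\dots<E_\ell$ are simple. Let $P_n(E)$ solve the first $\ell$ rows of $\widetilde TP=EP$ with $P_0=1$.

The reflection $\mathcal R:n\mapsto\ell-n$ does not commute with $\widetilde T$, but a dressed version does, much as in the asymmetric Rabi model [7]. The Casimir superoperator $\mathcal C=\sum_i[J_i,[J_i,\cdot\,]]$ has diagonal entries $W_n+W_{n-1}+M^2$ and off-diagonal entries $-g_n$. It commutes with $\mathcal R$, and

$$
T=\tfrac12(\mathcal C-M^2)+p\big(z+\tfrac12[\mathcal C,z]\big).
$$

The superoperator $z=\frac12\{J_z,\cdot\}$ is a vector component and is odd under $\mathcal R$. It therefore connects the eigenvalue $K(K+1)$ of $\mathcal C$ only to those with $K\pm1$. This gives $[\mathcal C,[\mathcal C,z]]=2\{\mathcal C,z\}$, which is equivalent to $T\mathcal C\mathcal R=\mathcal C\mathcal RT^\top$. Hence

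$$
[\widetilde T,\Sigma]=0,\qquad \Sigma=\alpha^{-z/2}\,\mathcal C\,\alpha^{z/2}\,\mathcal R .
$$

Each eigenvector $P=P(E_k)$ thus satisfies $\Sigma P=\sigma P$. Take the first and last rows, and eliminate $P_1$ and $P_{\ell-1}$ with the eigenvalue equation:

$$
\gamma_-\sigma=(E_k-E_-)P_\ell,\qquad \gamma_+\sigma P_\ell=E_k-E_+,\qquad E_\pm=\tfrac M2\big[\pm p(N+1)-M\big].
$$

The end amplitude $Z_k=|P_\ell(E_k)|$ is therefore known exactly:

$$
Z_k^2=\frac{E_k-E_+}{\alpha\,(E_k-E_-)}.\tag{3}
$$

The only exception is the steady state $M=k=0$, for which $Z_0=\alpha^{N/2}$.

To use Eq. (3) we must locate the lowest eigenvalues. Put $b_n^+=\gamma_+(n+M+1)(N-n)$ and $b_n^-=\gamma_-n(\ell+1-n)$. Direct substitution gives, for real $\psi$,

$$
\langle\psi,(\widetilde T-E_+)\psi\rangle=\sum_{n=0}^{\ell}\xi_n^2,\qquad \xi_n=\sqrt{b_n^+}\,\psi_n-\sqrt{b_{n+1}^-}\,\psi_{n+1}.
$$

Since $b_n^+-b_n^-$ is convex in $n$, the set $I=\{n:b_n^+<b_n^-\}$ is an interval, and $0\notin I$. Define $f_n=|\psi_n|\max_\pm\sqrt{b_n^\pm}$ and $f_{\ell+1}=0$. Then $f_n\le|\xi_{n-1}|+f_{n-1}$ on $I$, and $f_n\le|\xi_n|+f_{n+1}$ elsewhere.

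If $\psi$ vanishes at the site $n_*$ preceding $I$, or if $I$ is empty, it follows that $\sqrt{\gamma_+}|\psi_n|\le f_n\le\sum_i|\xi_i|$. The min–max principle gives the first bound below. The second comes from the trial vector that has $\xi_n=0$ for $n<\max I$ and vanishes beyond $I$:

$$
E_1-E_+\ge\frac{\gamma_+}{(N+1)^2},\qquad 0\le E_0-E_+\le b^+_{n_*}\prod_{n\in I}\frac{b_n^+}{b_n^-}.\tag{4}
$$

Write $f\lesssim g$ for $f\le e^{o(N)}g$, and $f\doteq g$ when both inequalities hold. Equations (3) and (4) show that $Z_k\lesssim1$ for all $k$, and $Z_k\doteq1$ for $k\ge1$.

***Exceptional spectral phase.—*** Let $N\to\infty$ with $M/N\to\mu\in[0,1)$ and $E_k/N^2\to e$. In the coordinate $y=(n-\ell/2)/N$, the coefficients $D_n/N^2$ and $g_n/N^2$ converge uniformly to

$$
W=v-\frac{\mu^2}{2},\qquad g=\sqrt{v^2-\frac{\mu^2}{4}},\qquad\text{where }v=\frac{1+\mu^2}{4}-y^2 .
$$

Call $y$ allowed if $|W-e|\le qg$, and forbidden otherwise. The allowed set is nonempty by Gershgorin's theorem. It is defined by a convex quadratic inequality in $v$, so it has the form $y_b\le|y|\le y_a$. A central barrier, $y_b>0$, is present exactly when

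$$
e<e_c=\tfrac14(1-q)(1-\mu^2).\tag{5}
$$

This requires $W-qg$ to have its minimum away from $y=0$, that is, $\mu<\mu_c=(1-q)/p$. Define

$$
\kappa(y)=\operatorname{arccosh}\max\Big(1,\frac{|W-e|}{qg}\Big),\qquad \mathcal S(\mu,e)=\int_{-y_b}^{y_b}\kappa\,dy .\tag{6}
$$

**Result 1.** *Fix $0<p<1$.*

*(i) If $e<e_c$ and $k\ge1$, then $E_k$ belongs to a doublet $(E_{2i-1},E_{2i})$. Its splitting, and the Hilbert–Schmidt angle $\theta$ between its right eigenvectors, satisfy*

$$
E_{2i}-E_{2i-1}\doteq\sin\theta\doteq e^{-N\mathcal S(\mu,e)}.\tag{7}
$$

*All other eigenvalues of the sector are at distance $\gtrsim1$ from the doublet. In particular, $E_0$ is unpaired.*

*(ii) If $e\ge e_c$, then $E_k$ is at distance $\gtrsim1$ from every other eigenvalue of the sector. The angles between the corresponding eigenvectors are also $\gtrsim1$.*

Let $G(y)$ be the integral of $\kappa$ from the left end to $y$, and let $G_0=G(-y_a)$. The total integral is $2G_0+\mathcal S$. We use two elementary estimates on solutions of the recurrence, valid for complex $E$ with $E/N^2\to e$.

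(a) *Between $y$ and $y'$, a pair of consecutive components grows by a factor $\lesssim e^{N|G(y)-G(y')|}$.* Away from the ends, the transfer matrices converge uniformly to matrices of determinant one and spectral radius $e^\kappa$. Grouping them into long blocks of fixed length gives the bound. Since $g_n\ge(n+1)(\ell-n)$, the $\delta N$ steps next to either end cost at most $e^{O(\delta\ln(1/\delta))N}$, and we let $\delta\to0$.

(b) *A solution that vanishes just outside one end of a forbidden interval grows across it at this full rate.* Indeed, the ratio $\varrho_n=|\psi_{n+1}/\psi_n|$ obeys $g_n\varrho_n\ge2|D_n-E|/q-g_{n-1}/\varrho_{n-1}$, so it stays above 1. The limiting map $\varrho\mapsto2\cosh\kappa-1/\varrho$ is increasing and drives $\varrho\ge1$ to $e^\kappa$. At a turning point we stop $\delta N$ sites short and again let $\delta\to0$.

Now consider

$$
\chi(E)=(D_\ell-E)P_\ell-\tfrac q2g_{\ell-1}P_{\ell-1}\;\propto\;\det(\widetilde T-E).
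$$

Let $\bar P$ be the solution started from the right end with $\bar P_\ell=1$. For $n\le n'$, the resolvent is $(\widetilde T-E)^{-1}_{nn'}=P_n\bar P_{n'}/\chi$.

At an eigenvalue, $\|P\|\doteq e^{NG_0}$. The lower bound is (b). For the upper bound, apply (a) to $P$ on $y\le-y_b$ and to $P=\pm Z_k\bar P$ on $y\ge y_b$, and use the maximum principle in the barrier. The residue of the resolvent then gives

$$
|\chi'(E_k)|=\|P\|^2/Z_k\doteq e^{2NG_0}/Z_k.\tag{8}
$$

Next take $E=E_k+i\eta$ with $0<\eta\le1$. Estimate (a) gives $|\chi|\lesssim e^{N(2G_0+\mathcal S)}$.

For a lower bound when $y_b>0$, let $n_1,\dots,n_4$ be sites at $-y_a,-y_b,y_b,y_a$, displaced as in (b). Let $\psi$ be the solution with $\psi_{n_3}=0$ and $\psi_{n_3-1}=1$. The resolvent of $\widetilde T$ restricted to $n<n_3$ has norm at most $1/\eta$. Its $(n_1,n_2)$ entry yields

$$
|P_{n_3}|\gtrsim\eta\,|P_{n_1}\psi_{n_2}|\gtrsim\eta\, e^{N(G_0+\mathcal S)}.
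$$

The $(n_3,n_4)$ entry of the full resolvent then yields

$$
|\chi|\ge\eta\,|P_{n_3}\bar P_{n_4}|\gtrsim\eta^2e^{N(2G_0+\mathcal S)}.
$$

Dividing by Eq. (8), we find that

$$
\Pi(\eta)=\prod_{i\ne k}\Big[1+\frac{\eta^2}{(E_i-E_k)^2}\Big]^{1/2}=\frac{|\chi(E_k+i\eta)|}{\eta\,|\chi'(E_k)|}
$$

satisfies

$$
\Pi(1)\lesssim e^{N\mathcal S},\qquad \Pi(\eta)\gtrsim\eta\, e^{N\mathcal S}\quad(y_b>0,\ k\ge1).\tag{9}
$$

Let $\Delta$ be the distance from $E_k$ to its nearest neighbor. The first bound gives $\Delta\gtrsim e^{-N\mathcal S}$. In the second, choose $\eta=\min(\Delta,1)/N$. Then $\Pi(\eta)\le2$, so $\Delta\doteq e^{-N\mathcal S}$. This single factor exhausts $\Pi(1)$, and all other distances are $\gtrsim1$.

For $\mu<\mu_c$, the ratio $b_n^+/b_n^-$ tends to $\alpha(1+\mu)^2/(1-\mu)^2<1$ at the center. Equation (4) then makes $E_0-E_+$ exponentially small, so $E_1-E_0\gtrsim1$. Our estimates hold along every sequence, hence uniformly, and $\mathcal S$ increases as $e$ decreases. The pairs are thus $(E_1,E_2),(E_3,E_4),\dots$.

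It remains to estimate the angles. For any two eigenvalues, $|E-E'|\le\|T-E\|\sin\theta$, and $\|T\|=O(N^2)$. This gives the lower bounds on $\theta$ and completes (ii).

For the upper bound, the right eigenvectors of $T$ are $u_n(E)=\alpha^{n/2}P_n(E)$. Put

$$
\beta=\tfrac12\ln(1/\alpha)=\operatorname{arccosh}(1/q),\qquad F(y)=G(y)-\beta\Big(y+\frac{1-\mu}2\Big),
$$

and let $F_*=\max_{y\le-y_a}F$. By (b), $\|u\|\gtrsim e^{NF_*}$.

The function $W-g$ is nonincreasing in $v$ and is at most $e$ at $\pm y_b$. Hence $\kappa\le\beta$ in the barrier, and $F\le F_*$ for all $y\le y_b$. There, (a) and Cauchy's estimate give $|u_n(E)-u_n(E')|\lesssim\Delta\,e^{NF_*}$ for the two members of a doublet. For $y\ge y_b$, the bound $\|P\|\lesssim e^{NG_0}$ makes each eigenvector $\lesssim e^{-N\mathcal S}e^{NF(y_b)}$. Therefore $\sin\theta\lesssim e^{-N\mathcal S}$, which proves Result 1. ∎

For $\Gamma_0=0$, the boundary (5) reads $\mathrm{Re}\,\lambda/j=-\Gamma(1-q)(1-\mu^2)$. At $p=1/2$ and $\mu=0$ it equals $-\Gamma(1-\sqrt3/2)$, the critical value used in Ref. [1]. At $\mu=e=0$ one has $\mathcal S=\beta$. There the eigenvector distance $1-|\cos\theta|$ studied in Ref. [1] is $\doteq[(1-p)/(1+p)]^{2j}$.

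***Exceptional spectral phases of higher order.—*** We now take $N$ atoms with $d$ levels in the symmetric subspace, with a diagonal Hamiltonian. The jump operators are $\sqrt{2\Gamma\gamma_{ab}/N}\sum_{\rm atoms}|a\rangle\langle b|$, where $\gamma_{ab}=\gamma_-$ for $a<b$ and $\gamma_{ab}=\gamma_+$ for $a>b$. This is the integrable model of Ref. [6]. For $d=2$ it is the spin above.

Diagonal density matrices stay diagonal. Let $|\mathbf n\rangle$ denote the population vector with occupations $n_1,\dots,n_d$, and use the Euclidean norm. On this sector $\mathcal L=-(2\Gamma/N)T$, with

$$
T=\sum_{a\ne b}\gamma_{ab}\big[(n_a+1)n_b-S_a^+S_b^-\big],\qquad S^+|n\rangle=(n+1)|n+1\rangle,\quad S^-|n\rangle=n|n-1\rangle .
$$

Treat the levels as the sites of an $su(1,1)$ chain:

$$
\mathsf L_a(u)=\begin{pmatrix}u+a-1-n_a&S_a^+\\-S_a^-&u+a+n_a\end{pmatrix},\qquad
\tau(u)=\operatorname{tr}\Big[\begin{pmatrix}1&0\\0&\alpha\end{pmatrix}\mathsf L_1\cdots\mathsf L_d\Big].\tag{10}
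$$

This is a twisted inhomogeneous XXX transfer matrix. The coefficients in $\tau(u)=(1+\alpha)u^d+\sum_{i\ge1}\tau_iu^{d-i}$ therefore commute [8]. Expanding Eq. (10) gives $T=\gamma_-\tau_2+\text{const}$, and $\|\tau_i\|=O(N^i)$.

At $\alpha=0$, $\tau(u)$ is triangular, with diagonal $\prod_a[u-(n_a+1-a)]$. Permuting the numbers $n_a+1-a$ leaves this polynomial unchanged. We show that the resulting degeneracy survives for small $\alpha>0$, independently of $N$.

Put $R=d(d-1)/2$ and fix $\delta>0$. Call $\mathbf x\in\mathbb Z^d$ regular if

$$
x_a-x_{a+1}\ge10\delta N,\qquad x_d\ge0,\qquad \sum_ax_a=N-R .
$$

**Result 2.** *There are $C,c,\alpha_0>0$, depending only on $d$ and $\delta$, such that the following holds for $\alpha<\alpha_0$ and large $N$, with $\mathcal E_N=e^{CN}\alpha^{cN}$. Each regular $\mathbf x$ labels a $d!$-dimensional space $\mathcal V_{\mathbf x}$ of covectors (observables) that is invariant under all $\tau_i$. These spaces are independent and account for all but a fraction $O(\delta)$ of the population spectrum. On each of them:*

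*(i) The $d!$ eigenvalues of $T$ lie within $\mathcal E_N$ of one real number $E_{\mathbf x}$.*

*(ii) Any two common eigenvectors of the $\tau_i$ make an angle of at most $\mathcal E_N$.*

*(iii) $\|T-E_{\mathbf x}-\Lambda\|\le\mathcal E_N$, where $\Lambda^{R+1}=0$ and $\|\Lambda^R\|\ge e^{-CN}$.*

Since $C$ does not depend on $\alpha$, we can choose $\alpha_0$ so that $\mathcal E_N$ is exponentially smaller than $\|\Lambda^R\|$. Below, *negligible* means bounded by $e^{CN}\alpha^{cN}$ for some such constants. This property survives taking fixed roots and multiplying by $e^{CN}$.

*Step 1: Baxter equation.* Every joint eigenvalue $\tau(u)$ admits a nonzero polynomial $Q$ such that

$$
\tau(u)Q(u)=V(u-1)Q(u-1)+\alpha V(u)Q(u+1),\qquad V(u)=\prod_{a=1}^d(u+a).\tag{11}
$$

We use the triangularization method of Refs. [9,10]. Represent $|n\rangle$ by $z^n$, so that $S^-=\partial_z$ and $S^+=z(z\partial_z+1)$. Choose numbers $y_a$ with $y_{d+1}=\alpha y_1$, and set

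$$
U_a=\begin{pmatrix}1&0\\y_a&1\end{pmatrix},\qquad f_a(u)=(1+y_az_a)^{u+a-1}(1+y_{a+1}z_a)^{-u-a}.
$$

Differentiation shows that the lower left entry of $U_a\mathsf L_aU_{a+1}^{-1}$ annihilates $f_a(u)$. Its diagonal entries send $f_a(u)$ to $(u+a-1)f_a(u-1)$ and $(u+a)f_a(u+1)$. The condition on $y_{d+1}$ preserves the twist, so $\prod_af_a(u)$ satisfies Eq. (11) with the operator $\tau(u)$.

Apply a common left eigenvector $\phi$ to the part of degree $N$ in the $z_a$. The result is a polynomial $Q(u)$ whose $u^N$ coefficient is

$$
\frac1{N!}\,\phi\Big(\Big[\sum_a(y_a-y_{a+1})z_a\Big]^N\Big).
$$

For $\alpha\ne1$ the differences $y_a-y_{a+1}$ are arbitrary. Powers of linear forms span the homogeneous polynomials, so $Q\ne0$ for some choice of the $y_a$.

*Step 2: a sum rule.* Consider any polynomial $\tau(u)=(1+\alpha)\prod_a(u-r_a)$ with complex roots $|r_a-x_a|<\delta N$. Outside the discs $|u-x_a|<2\delta N$, the function

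$$
K(u)=\frac{V(u)^2}{\tau(u)\tau(u+1)}
$$

is bounded by a constant $K_0$. Let $\varepsilon_0=1/(16K_0)$. For $|\varepsilon|\le2\varepsilon_0$ and $\mathrm{Im}\,u\le-2\delta N$, define the continued fraction

$$
Y(u)=1-\frac{\varepsilon K(u)}{Y(u+1)},\qquad \ln Y=\sum_{i\ge1}\varepsilon^i\lambda_i(u).\tag{12}
$$

It converges because each step is a contraction of the disc $|Y-1|\le\frac12$. The coefficient $\lambda_i$ is a polynomial in $K(u),\dots,K(u+i-1)$, with poles only at $r_a-s$, $0\le s\le i$. With $m=\lfloor\delta N\rfloor$, put

$$
\nu_a=r_a-\sum_{i=1}^m\varepsilon^i\sum_{s=0}^i\operatorname*{Res}_{u=r_a-s}\lambda_i ,\qquad
\Psi_l=\sum_ae^{2\pi ilr_a}+\frac1{2\pi i}\int_{\mathrm{Im}\,u=-3\delta N}e^{2\pi ilu}\,d\ln Y,
$$

for $l=1,\dots,d$. The $\nu_a$ are truncated Floquet exponents, familiar from the Hill-determinant quantization of the Toda chain [11].

On the circle $|u-x_a|=4\delta N$, Cauchy's estimate for the fraction truncated at depth $m$ gives $|\lambda_i|\le(2\varepsilon_0)^{-i}$ for $i\le m$. Hence $|\nu_a-r_a|\le CN|\varepsilon|$ for $|\varepsilon|\le\varepsilon_0$.

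On the integration line, $K$ is a bounded rational function of bounded degree, so $\int|K'|\le C$. Differentiating Eq. (12) gives $|Y'(u)|\le2|\varepsilon K'(u)|+\frac12|Y'(u+1)|$, so $\int|Y'|\le C$ as well. Thus $\Psi_l$ is analytic in $\varepsilon$ and bounded by $e^{CN}$.

We claim that $\Psi_l=\sum_ae^{2\pi il\nu_a}$ through order $\varepsilon^m$. Let $\Theta(u)=\prod_{s=-m}^mY(u+s)$, with all the fractions terminated by $Y(u+m)=1$. This product is a continuant: it is the sum of $\prod[-\varepsilon K(u+s)]$ over sets of nonadjacent indices $s$. Each $1/\tau(u+s)$ occurs at most once in a term, so $\tau\Theta$ is analytic near $r_a$. For small $\varepsilon$ it has one zero $\nu$ there, and for analytic $f$,

$$
f(\nu)=f(r_a)+\frac1{2\pi i}\oint_{r_a}f\,d\ln\Theta .
$$

The factors with $s>0$ are regular at $r_a$. Those with $s\le0$ agree with Eq. (12) through order $\varepsilon^m$. Taking $f=u$ identifies $\nu$ with $\nu_a$ to that order. Taking the periodic function $f=e^{2\pi ilu}$ and summing over $a$ gives exactly the residues obtained by closing the contour of $\Psi_l$ upward. This proves the claim.

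By the Schwarz lemma, at $\varepsilon=\alpha$,

$$
\Big|\Psi_l-\sum_ae^{2\pi il\nu_a}\Big|\le e^{CN}(\alpha/\varepsilon_0)^{m+1}.\tag{13}
$$

From now on $\varepsilon=\alpha$. Suppose that $\tau$ is a joint eigenvalue. By Eq. (11), the rational function $V(u-1)Q(u-1)/[\tau(u)Q(u)]$ solves the recursion (12). It tends to $1/(1+\alpha)$ at infinity, so it equals $Y$. Close the contour of $\Psi_l$ upward. The roots of $Q(u-1)$ and $Q(u)$ cancel by periodicity, and the roots of $\tau$ cancel the first sum. Only the $d$ integer roots of $V(u-1)$ remain:

$$
\Psi_l=d,\qquad l=1,\dots,d.\tag{14}
$$

*Step 3: counting.* By Eqs. (13) and (14) and Newton's identities, $\prod_a(w-e^{2\pi i\nu_a})$ differs negligibly from $(w-1)^d$. Every $\nu_a$ is therefore negligibly close to an integer.

Cauchy's estimate gives $\partial\boldsymbol\nu/\partial\mathbf r=1+O(\alpha)$ for $|r_a-x_a|<\delta N/2$, so $\boldsymbol\nu$ is a coordinate system there. Define $\mathcal V_{\mathbf x}$ as the sum of the left generalized joint eigenspaces with $\max_a|\nu_a-x_a|<1/4$. No joint eigenvalue crosses the boundary of this set as $\alpha$ increases from zero. Hence $\dim\mathcal V_{\mathbf x}$ keeps its value at $\alpha=0$, which is $d!$.

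The definition of $\boldsymbol\nu$ does not involve $\mathbf x$, so different $\mathbf x$ select different joint eigenvalues. Permutations of regular vectors cover all but a fraction $O(\delta)$ of the occupations. Let $E_{\mathbf x}$ be the value of $\gamma_-\tau_2+\text{const}$ at $\boldsymbol\nu=\mathbf x$. It is real because $\boldsymbol\nu(\mathbf r)$ commutes with complex conjugation. This proves (i).

*Step 4: the fully inverted state is cyclic.* Let $|\mathrm{top}\rangle=|0,\dots,0,N\rangle$. We show that

$$
|\mathbf n\rangle=p_{\mathbf n}(\tau_i/N^i)\,|\mathrm{top}\rangle,\tag{15}
$$

where $p_{\mathbf n}$ has degree at most $N$ and the moduli of its coefficients sum to at most $e^{CN}$.

Write $\mathsf L_1\cdots\mathsf L_{d-1}=\begin{pmatrix}\mathsf A&\mathsf B\\\mathsf C&\mathsf D\end{pmatrix}$, with $\mathsf B=\sum_{i\ge1}\mathsf B_iu^{d-1-i}$ and similarly for the other entries. Call $k=n_1+\dots+n_{d-1}$ the grade. The key fact is that every vector $\psi$ of grade $k\ge1$ can be written as

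$$
\psi=\sum_i\mathsf B_i\psi_i,\qquad\|\psi_i\|\le Ck^{-i}\|\psi\|,\tag{16}
$$

with $\psi_i$ of grade $k-1$.

Existence follows from a standard Yangian argument [12], by induction on the number of sites. For one site, $\mathsf B=S^+$ and the claim is clear. For the sites $a,\dots,d-1$, write $\mathsf B=(u+a-1-n_a)\mathsf B'+S_a^+\mathsf D'$, where primes omit site $a$. Suppose that a covector $\phi\ne0$ of grade $k$ has $\phi\mathsf B(u)\equiv0$. Its component with the largest $n_a$ annihilates $\mathsf B'$, so by induction that component has $n_a=k$. Now evaluate $\phi\mathsf B(k-a)$ on the state with $n_a=k-1$ and all other sites empty. The result is that component times $k\prod_{b>a}(k-a+b)\ne0$, a contradiction.

Only large $k$ remains for the bound in Eq. (16). To leading degree, the operators $n_a,S_a^\pm$ commute and satisfy $S_a^+S_a^-=n_a^2$. To leading degree, therefore, $\mathsf{AD}-\mathsf{BC}=u^{2d-2}$. For commuting coefficients, this relation and $\mathsf B=0$ force $\mathsf A=u^{d-1}$. By the Nullstellensatz, some power $\mathsf A_1^s$ lies in the ideal generated by the $\mathsf B_i$ and this relation, which is homogeneous when index $i$ has degree $i$.

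Restore the operators. We have $\mathsf A_1=-k+O(1)$, and an operator of degree $s$ has norm $O(k^s)$ on grade $k$. Thus

$$
\sum_i\mathsf B_iO_i=k^s\,[1+O(1/k)],\qquad\|O_i\|=O(k^{s-i}),
$$

where the $O_i$ can be taken to lower the grade by one. Inverting the right side proves Eq. (16).

Finally, $\tau_{i+1}$ changes the grade by at most one, and its block from $k-1$ to $k$ is $-(N-k+1)\mathsf B_i$. By Eq. (16), $\psi$ equals $-\sum_i\tau_{i+1}\psi_i/(N-k+1)$ plus vectors of lower grade. Each grade therefore raises the degree by one and multiplies the coefficient bound by at most $C(N/k)^{d-1}N/(N-k+1)$. The product over $k$ is at most $e^{CN}$, which proves Eq. (15).

*Step 5: Jordan structure.* Define commuting operators $X_a=e^{2\pi i\nu_a}-1$ on $\mathcal V_{\mathbf x}$ by holomorphic functional calculus in the $\tau_i$. Bring the $\tau_i$ to triangular form in one orthonormal basis. They have size $d!$ and polynomially bounded norms, and their diagonals are constant up to negligible terms. Consequently, let $f$ be analytic and bounded on a polydisc of fixed size in $\boldsymbol\nu-\mathbf x$. As an operator, $f$ has norm at most $N^C\sup|f|$. It equals its Taylor polynomial in $X$ of degree below $d!$, up to a negligible multiple of $\sup|f|$.

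Equation (14) also holds as an operator identity on $\mathcal V_{\mathbf x}$. To see this, replace the shift $a$ in Eq. (10) by a nearby $\zeta_a$. Steps 1 and 2 then give $\Psi_l=\sum_ae^{-2\pi il\zeta_a}$ at each joint eigenvalue. For generic $(\alpha,\boldsymbol\zeta)$ the joint spectrum is simple, because it is simple at $\alpha=0$ for generic $\boldsymbol\zeta$. The identity then holds for the operators, and it persists in the limit by continuity of the spectral subspace.

Together with Eq. (13), this makes the operators $\sum_aX_a^l$ negligible for $l=1,\dots,d$. These are the relations of the coinvariant algebra

$$
\mathcal A=\mathbb C[X_1,\dots,X_d]\Big/\Big(\sum_aX_a^l,\ l=1,\dots,d\Big).
$$

We use its classical properties [13]. It has dimension $d!$ and a basis $X^{\mathbf s}$ with $0\le s_a\le d-a$. Its top degree is $R$, and that component is one-dimensional and antisymmetric under permutations. Soergel's work on category $\mathcal O$ [14] suggested that this algebra should appear here.

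Give $\phi\in\mathcal V_{\mathbf x}$ the coordinates $\phi_{\mathbf s}=(\phi X^{\mathbf s})(|\mathrm{top}\rangle)$. Expand $p_{\mathbf n}$ of Eq. (15) in $X$ and reduce it to the basis of $\mathcal A$. This gives

$$
\|\phi\|\le e^{CN}\max_{\mathbf s}|\phi_{\mathbf s}|+(\text{negligible})\,\|\phi\| .
$$

Both spaces have dimension $d!$. The coordinates thus identify $\mathcal V_{\mathbf x}$ with the dual of $\mathcal A$, and the map and its inverse have norm at most $e^{CN}$. For a common eigenvector, all coordinates with $\mathbf s\ne0$ are negligible relative to $\phi_0$. This proves (ii).

In these coordinates, $T-E_{\mathbf x}$ is negligibly close to the transpose $\Lambda$ of multiplication by its own Taylor series,

$$
\omega=\sum_a\Omega_aX_a+O(X^2)\in\mathcal A .
$$

Since $T=\sum_{a<b}r_ar_b+\text{const}$, we have $2\pi i(\Omega_a-\Omega_b)=x_b-x_a+O(\alpha N)$. For small $\alpha$ these differences are at least $\delta N$ in modulus.

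Degree counting gives $\omega^{R+1}=0$ and $\omega^R=(\sum_a\Omega_aX_a)^R$. The coefficient of the latter is an antisymmetric polynomial of degree $R$ in the $\Omega_a$. It is not identically zero, because $R$th powers of linear forms span the top component. It is therefore a fixed nonzero multiple of $\prod_{a<b}(\Omega_a-\Omega_b)$. This proves (iii) and completes Result 2. ∎

***Dynamical slowing-down in the exceptional phases.—*** We measure time in units of $N/2\Gamma$. In an orthonormal basis of the plane of a spin doublet, $T$ is triangular. By Eq. (7), its off-diagonal entry $b$ has modulus $\Delta\cot\theta\doteq1$. The coupling between the two modes is thus not exponentially small, although their splitting is. The corresponding entry of $e^{-tT}$ is

$$
b\,\frac{e^{-tE}-e^{-tE'}}{E-E'}=-b\,t\,e^{-tE}\,[1+O(t\Delta)] .
$$

The linear slowing-down described in Ref. [1] therefore occurs in every doublet. It lasts until $t\doteq e^{N\mathcal S}$.

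For $d$ levels, the elements $1,\omega,\dots,\omega^R$ are linearly independent. Choose the observable $O\in\mathcal V_{\mathbf x}$ whose coordinates define a functional equal to 1 on $\omega^R$ and 0 on the lower powers, with $\|O\|\le e^{CN}$. Start from the fully inverted state. Since $\|e^{-t\Lambda}\|$ grows only polynomially in $t$ and $N$, Duhamel's formula gives

$$
\langle O(t)\rangle=e^{-tE_{\mathbf x}}\Big[\frac{(-t)^R}{R!}+\text{negligible}\Big],\qquad 0\le t\le e^N .\tag{17}
$$

Taking the real part makes $O$ Hermitian. Three-level atoms thus have sextets with a $t^3$ prefactor, and four-level atoms have groups of 24 modes with a $t^6$ prefactor.

***Conclusions.—*** We have proved the ESP of the collective spin for all $0<|p|<1$. A hidden symmetry produces the doublets, and a single action controls both their splitting and the coalescence of their eigenvectors. Exponential coalescence stops exactly at the line (5). For multilevel atoms the doublets become multiplets of size $d!$, with Jordan blocks that grow quadratically with $d$.

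Two limitations remain. Result 1 fixes exponential rates but not prefactors. Result 2 concerns the population sector and its left eigenvectors, and it requires a polarization above a size-independent threshold that we have not optimized. The full phase diagram for $d\ge3$ is open.
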